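\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{theoA}{Theorem~\ref{main}}
\newtheorem*{theoB}{Theorem~\ref{knaster}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\Kn}{\mathrm{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Construction Schemes and Corson's Property (C)}
\author{Claude}
\date{Autonomous unpublished manuscript}

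\begin{document}

\begin{abstract}
We use capturing construction schemes to answer a question of Pol.
We show that after adding $\kappa\geq\omega_1$ Cohen reals, and also under $\diamondsuit$, there is a zero-dimensional compact space $K$ such that $C(K)$ has Corson's property (C) while the space $P(K)$ of Radon probability measures has uncountable tightness.
It follows that Pol's question is independent of ZFC.
We also locate it in the Knaster hierarchy: such a space is consistent with $\MA($precaliber $\aleph_1)$, and it is excluded by $\MA(\Kn_m)$ for every $m\geq2$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A Banach space has \emph{property} (C) if every family of closed convex sets with empty intersection has a countable subfamily with empty intersection. Corson~\cite{Cor} introduced this convex form of the weak Lindel\"of property.
Pol~\cite{Pol80} proved that $X$ has property (C) if and only if every point in the weak$^*$ closure of a set $Z\subset B_{X^*}$ lies in the weak$^*$ closed convex hull of a countable subset of $Z$.
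He asked whether the convex hull can be dispensed with (see \cite{Pol80,Pol82}, and also \cite{FPR,PS,MCP}). That is, does property (C) imply that the dual ball has countable tightness? For $X=C(K)$, does it imply that $P(K)$ has countable tightness?

The partial answers have been positive.
Frankiewicz, Plebanek and Ryll-Nardzewski~\cite{FPR} proved that $P(K)$ has countable tightness if $K$ is zero-dimensional and $C(K)$ is weakly Lindel\"of, and they answered the question for all $C(K)$ under $\MA$.
Plebanek and Sobota~\cite{PS} answered it in ZFC for spaces of the form $C(K\times K)$.
Mart\'inez-Cervantes and Poveda~\cite{MCP} answered it for all Banach spaces under PFA.
The closest work in the other direction is by Koszmider and Silber~\cite{KS}. They used $\diamondsuit$ to build a compact space $K$ with a nonseparable measure such that $C(K)$ has property (C), but in their example $P(K)$ has countable tightness.
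To our knowledge no counterexample, even a consistent one, has been published.

In this work we obtain a counterexample from the construction schemes of Todor\v{c}evi\'{c}~\cite{todor}. We rely on two ideas of Kalajdzievski and Lopez~\cite{KL}: Cohen reals add fully capturing schemes, and capturing survives forcing with a strong enough chain condition.
The main result is proved in Section~\ref{cohen}.

\begin{theo}\label{main}
There is a type $\tau$ such that, if there is a fully capturing construction scheme of type $\tau$, then there is a zero-dimensional compact space $K$ of weight $\aleph_1$ for which $C(K)$ has property \textup{(C)} and $P(K)$ has uncountable tightness.
Such a space exists after adding $\kappa\geq\aleph_1$ Cohen reals, and also under $\diamondsuit$.
\end{theo}

The points of $K$ are required to obey a law of large numbers along the canonical decomposition of every member of the scheme. By capturing, this gives property (C).
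The measures that witness uncountable tightness are separated by the variances of the coordinates, and variance is not affine.
Discarding sets of small measure so that a nonseparable measure survives is an old idea, found in the CH examples of Haydon~\cite{Hay} and Kunen~\cite{KunL}. The difficulty here is to keep a whole $\omega_1$-sequence of measures alive at once.

In Section~\ref{hierarchy} we determine how much of Martin's axiom a positive answer needs.
For $m\geq 2$, a forcing notion is $\Kn_m$ if each uncountable set of conditions has an uncountable subset in which any $m$ conditions have a common extension. It has \emph{precaliber} $\aleph_1$ if the subset can be chosen so that any finitely many of its conditions have one.
We write $\MA(\Kn_m)$ and $\MA($precaliber $\aleph_1)$ for the restrictions of $\MA$ to these classes.

\begin{theo}\label{knaster}
For every $m\geq2$, $\MA(\Kn_m)$ implies that $P(K)$ has countable tightness whenever $C(K)$ has property \textup{(C)}.
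This statement is independent of $\MA($precaliber $\aleph_1)$.
\end{theo}

Section~\ref{extra} contains further properties of the example.

Our set-theoretic notation is that of \cite{Kunen}. Banach spaces are real and compact spaces are Hausdorff.
The space $P(K)$ carries the weak$^*$ topology, and $\mu\in P(K)$ is \emph{separable} if $L_1(\mu)$ is.
A space has \emph{countable tightness} if each point in the closure of a set is in the closure of a countable subset of it.
A sequence $(s_\alpha)$ of finite sets of ordinals is an \emph{increasing $\Delta$-system} with root $s$ if $s\subsetneq s_\alpha$ and $s<s_\alpha\setminus s<s_\beta\setminus s$ for $\alpha<\beta$.

We now recall the definitions from \cite{todor,KL}.

\begin{defi}
A \emph{type} is a sequence $(m_k,n_k,r_k)_k$ of natural numbers such that $m_0=1$, each natural number equals $r_k$ for infinitely many $k$, and for $k\geq1$
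$$ r_k<m_{k-1},\qquad n_k>k,\qquad m_k=r_k+n_k(m_{k-1}-r_k).$$
\end{defi}

\begin{defi}
A \emph{construction scheme} of type $(m_k,n_k,r_k)_k$ is a family $\calF=\bigcup_{k<\omega}\calF_k$ of finite subsets of $\omega_1$ with the following properties.
\begin{enumerate}
\item Each finite subset of $\omega_1$ is contained in a member of $\calF$.
\item The members of $\calF_k$ have size $m_k$.
\item If $E,F\in\calF_k$, then $E\cap F$ is an initial segment of both $E$ and $F$.
\item Each $F\in\calF_k$ with $k\geq1$ is the union of a unique increasing $\Delta$-system $F_0,\ldots,F_{n_k-1}$ of members of $\calF_{k-1}$. Its root $R(F)$ has size $r_k$.
\end{enumerate}
The sequence in (4) is the \emph{canonical decomposition} of $F$, and $\varphi_j$ denotes the increasing bijection from $F_0$ onto $F_j$.
\end{defi}

We need one structural fact.

\begin{lemma}[{\cite[Corollary 1.6]{KL}}]\label{inside}
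If $E,F\in\calF$ and $E\subsetneq F$, then $E$ is contained in a piece of the canonical decomposition of $F$.
\end{lemma}

\begin{defi}
A construction scheme $\calF$ is \emph{fully capturing} if, for each increasing $\Delta$-system $(s_\alpha)_{\alpha<\omega_1}$ with root $s$ and each $k^*<\omega$, there are $k>k^*$, $F\in\calF_k$ and $\alpha_0<\ldots<\alpha_{n_k-1}$ such that $s\subset R(F)$ and
$$ s_{\alpha_j}\setminus s\subset F_j\setminus R(F),\qquad \varphi_j(s_{\alpha_0})=s_{\alpha_j}\qquad\text{for all } j<n_k.$$
\end{defi}

\begin{theo}\label{exist}
Let $\tau$ be a type. There is a fully capturing construction scheme of type $\tau$ after adding $\kappa\geq\aleph_1$ Cohen reals \textup{\cite[Section 4]{KL}}, and also under $\diamondsuit$ \textup{\cite{todor,CGT}}.
\end{theo}

Property (C) will be verified through the next lemma. The argument is Pol's~\cite{Pol80}, and we include it for completeness.

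\begin{lemma}\label{pol}
If a Banach space $X$ fails property \textup{(C)}, then there are $\eps>0$ and a sequence $(g_\alpha)_{\alpha<\omega_1}$ in $X$ such that
$$\dist\bigl(\conv\{g_\alpha:\alpha<\beta\},\ \conv\{g_\alpha:\alpha\geq\beta\}\bigr)\geq\eps\qquad\text{for all }0<\beta<\omega_1.$$
\end{lemma}

\begin{proof}
Call a family of nonempty closed convex sets \emph{bad} if it is closed under countable intersections and has empty intersection. By hypothesis there is a bad family. If a closed ball meets every member of a bad family, then the trace of the family on this ball is bad too.

Suppose that for every bad family and every $\eps>0$ some closed ball of radius $\eps$ meets all its members. Starting from a bad family $\calC$ and taking traces, we find closed balls $B_n$ of radius $1/n$ with $C\cap B_1\cap\ldots\cap B_n\neq\emptyset$ for all $n$ and all $C\in\calC$. By completeness, $\bigcap_nB_n$ is a single point that belongs to every $C\in\calC$, which is impossible.

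So there are a bad family $\calC$ and $\eps>0$ such that each closed ball of radius $\eps$ misses a member of $\calC$. As $\calC$ is closed under countable intersections, each separable set is at distance at least $\eps$ from some member. Choose recursively a decreasing sequence $C_\beta\in\calC$ and points $g_\beta\in C_\beta$ so that $C_\beta$ is at distance at least $\eps$ from $\conv\{g_\alpha:\alpha<\beta\}$. Since $\conv\{g_\alpha:\alpha\geq\beta\}\subset C_\beta$, we are done.
\end{proof}

\section{Property (C) without Countable Tightness in the Cohen Model}\label{cohen}

The goal of this section is the main theorem, which we repeat.

\begin{theoA}
There is a type $\tau$ such that, if there is a fully capturing construction scheme of type $\tau$, then there is a zero-dimensional compact space $K$ of weight $\aleph_1$ for which $C(K)$ has property \textup{(C)} and $P(K)$ has uncountable tightness.
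Such a space exists after adding $\kappa\geq\aleph_1$ Cohen reals, and also under $\diamondsuit$.
\end{theoA}

Most of the work is finite-dimensional and takes place in ZFC.
Let $I=[0,1]$. Each cube $I^m$ carries Lebesgue measure and the maximum distance $|u-u'|$, and $I^0$ is a single point. We write $t^+=\max\{t,0\}$.

\begin{defi}
A Lipschitz map $\Phi=(\Phi_i)_{i<m}:I^m\to I^m$ is $\theta$-\emph{forgetful} if the following hold for every $i<m$.
\begin{enumerate}[label=(F\arabic*)]
\item $\Phi_i(u)$ depends only on $u_0,\ldots,u_i$. Moreover there is $b>0$ such that $\Phi_i(u)-\Phi_i(u')\geq b(u_i-u'_i)$ whenever $u$ and $u'$ agree below $i$ and $u_i\geq u'_i$.
\item $\int_{I^m}|\Phi_i(u)-u_i|\,du\leq\theta$.
\item For every $c\leq i$ and every $v\in I^{m-c}$ there is $a\in I$ with
$$\int_{I^c}|\Phi_i(w,v)-a|\,dw\leq\theta.$$
\end{enumerate}
\end{defi}

By (F2), a random input is almost unchanged. By (F3), if the input is random before $c$ and fixed from $c$ on, then each output from $c$ on is almost constant. It is essential that (F3) holds for every $v$, however atypical. The identity is $0$-forgetful.

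We want forgetful maps all of whose values obey a law of large numbers. The next lemma corrects an arbitrary sequence so that it becomes nearly equidistributed. The correction is gradual, and for this reason it hardly depends on a typical initial segment.

Fix $d\geq1$, let $Y=I^d$, and let $\lambda$ be Lebesgue measure on $Y$. For a signed measure $\sigma$ on $Y$ of total mass zero put
$$\|\sigma\|=\sup\Bigl\{\Bigl|\int h\,d\sigma\Bigr| : h:Y\to\mathbb R\text{ is $1$-Lipschitz}\Bigr\}.$$
Then $\|\delta_y-\delta_{y'}\|\leq|y-y'|\leq1$ and $\|\delta_y-\lambda\|\leq1$. For a sequence $u=(u^0,u^1,\ldots)$ in $Y$ write $u|l=(u^0,\ldots,u^{l-1})$ and
$$S_j(u)=\sum_{i<j}(\delta_{u^i}-\lambda).$$

\begin{lemma}\label{steer}
Let $0<\eta<1$. For all sufficiently large $N$ there are points $e^j\in Y$, Lipschitz functions $t_j:Y^N\to[0,1-\eta]$, and closed sets $G_j\subset Y^j$ of measure at least $1-\eta$, for $j<N$, with the following properties. Define $y(u)\in Y^N$ by
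$$y^j(u)=(1-t_j(u))\,u^j+t_j(u)\,e^j.$$
Then for all $u,u'\in Y^N$ and $l<N$:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $t_l(u)$ depends only on $u|l$.
\item $\|S_j(y(u))\|\leq5\eta N$ for all $j\leq N$.
\item If $u|l\in G_l$, then $t_l(u)=0$.
\item If $u|l$ and $u'|l$ belong to $G_l$, and $u^i=(u')^i$ for all $i>l$, then $|t_j(u)-t_j(u')|\leq\eta$ for all $j<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\eta^3/6$. The $1$-Lipschitz functions on $Y$ that vanish at $0$ form a compact set in the supremum norm. So the strong law of large numbers gives $\|S_j(u)\|=o(j)$ for almost every $u\in Y^\omega$, and hence $\max_{j\leq N}\|S_j(u)\|=o(N)$ almost surely.
For $l\leq N$ let
$$G_l=\{u\in Y^l:\|S_i(u)\|\leq\rho N\text{ for all }i\leq l\}.$$
Take any $N\geq1/\rho$ so large that $G_N$ has measure at least $1-\eta$. Then the same is true of each $G_l$. Pick $e=(e^j)_{j<N}\in G_N$ and define
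\begin{align*}
D_i(u)&=\|S_i(u)\|/N,\\
T(u)&=\min_{0\leq i\leq N}\Bigl(\frac iN+\frac2\eta\bigl(\eta-D_i(u)\bigr)^+\Bigr),\\
t_j(u)&=\min\Bigl\{1-\eta,\ \frac1\eta\Bigl(\frac jN-T(u)\Bigr)^+\Bigr\}.
\end{align*}
Each $D_i$ is $1$-Lipschitz, so each $t_j$ is Lipschitz.

The terms with $i\geq l$ in the definition of $T$ are at least $l/N$, so they do not affect $t_l$. The other terms depend only on $u|l$. This gives (S1).

For (S2), fix $u$ and $j$ and write $T=T(u)$. Since $t_i(u)$ is nondecreasing in $i$, the indices $i<j$ split into three consecutive intervals, possibly empty, on which $t_i(u)=0$, $0<t_i(u)<1-\eta$, and $t_i(u)=1-\eta$. We estimate their contributions to $\|S_j(y(u))\|$.
\begin{itemize}
\item The first interval is $[0,p)$ with $p\leq TN+1$, and on it $y^i(u)=u^i$. If $p\geq2$, then $(p-2)/N<T$, which forces $D_{p-2}(u)<\eta$. So in any case the contribution is at most $\eta N+2$.
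\item The second interval lies between $TN$ and $TN+\eta N$, so it contributes at most $\eta N+1$.
\item On the third interval $|y^i(u)-e^i|\leq\eta$. As $e\in G_N$, it contributes at most $\eta N+2\rho N$.
\end{itemize}
The total is at most $5\eta N$, because $3\leq\eta N$ and $2\rho\leq\eta$.

For (S3), let $u|l\in G_l$. If $i\leq l$, then $D_i(u)\leq\eta/2$, so the $i$-th term in $T(u)$ is at least $1$. If $i>l$, the $i$-th term exceeds $l/N$. Thus $T(u)>l/N$ and $t_l(u)=0$.

For (S4), note that $|D_i(u)-D_i(u')|\leq\rho$ for $i\leq l$. For $i>l$ we have
$$S_i(u)-S_i(u')=S_l(u)-S_l(u')+\delta_{u^l}-\delta_{(u')^l},$$
so $|D_i(u)-D_i(u')|\leq2\rho+1/N\leq3\rho$. Hence $|T(u)-T(u')|\leq6\rho/\eta$ and $|t_j(u)-t_j(u')|\leq6\rho/\eta^2=\eta$.
\end{proof}

To obtain a zero-dimensional space we round the outputs. Let
$$A=\Bigl\{0,\frac1{200},\frac2{200},\ldots,1\Bigr\},\qquad q(t)=\frac{\lfloor200t\rfloor}{200},$$
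and apply $q$ to vectors coordinatewise. For $\Phi:I^m\to I^m$ let
$$Z(\Phi)=\{q(\Phi(u)):u\in I^m\}\subset A^m.$$
When $m=r+d$ and $N$ are given, we split a vector $z\in I^{r+Nd}$ as $(z^R,z^0,\ldots,z^{N-1})$, with \emph{root} $z^R\in I^r$ and \emph{blocks} $z^j\in I^d$. We put $z\langle j\rangle=(z^R,z^j)\in I^m$. This imitates a canonical decomposition.

\begin{lemma}\label{amalgam}
Let $\Phi:I^m\to I^m$ be $\theta$-forgetful, let $m=r+d$ with $d\geq1$, and let $\eps>0$. For all sufficiently large even $N$ there is a $(\theta+\eps)$-forgetful map $\Phi^*$ on $I^{r+Nd}$ such that every $z\in Z(\Phi^*)$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z\langle j\rangle\in Z(\Phi)$ for all $j<N$.
\item For every $g:A^m\to[-1,1]$,
$$\Bigl|\frac2N\sum_{j<N/2}g(z\langle j\rangle)-\frac2N\sum_{N/2\leq j<N}g(z\langle j\rangle)\Bigr|\leq\eps.$$
\end{enumerate}
\end{lemma}

\begin{proof}
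Let $\Lambda$ be a Lipschitz constant for $\Phi$, and let $b>0$ satisfy (F1) for all $i<m$. Choose $\zeta>0$ and then $0<\eta<1$ so that
\begin{equation}\label{constants}
\frac{402\,d\,\Lambda\zeta}{b}\leq\frac\eps{24},\qquad \frac{10\eta}\zeta\leq\frac\eps{12},\qquad(\Lambda+1)\eta\leq\eps.
\end{equation}
Let $N$ be even and large enough for Lemma~\ref{steer}. For $u\in I^{r+Nd}$ let $t_j$ and $y^j$ be the values which that lemma assigns to the blocks $(u^0,\ldots,u^{N-1})$. They do not depend on $u^R$. Define $\Phi^*$ by
$$\Phi^*(u)\langle j\rangle=\Phi(u^R,y^j)\qquad(j<N).$$
By (F1) the first $r$ coordinates of the right side do not depend on $j$, so $\Phi^*$ is well defined. It is Lipschitz and satisfies (a).

For a coordinate $i$ in block $j$ let $i'=i-jd$, and for $i<r$ let $i'=i$ and $j=0$. Then $\Phi_i^*(u)=\Phi_{i'}(u^R,y^j)$.
By (S1), and because $1-t_j\geq\eta$, the map $\Phi^*$ satisfies (F1) with the constant $b\eta$.
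By (S3), we have $y^j=u^j$ outside a set of measure at most $\eta$, so $\Phi^*$ satisfies (F2) with the bound $\theta+\eta$.

To check (F3), fix $c\leq i$ and $v$, and let $u=(w,v)$ with $w\in I^c$.

\textbf{Case 1:} $c<r$.
All the blocks of $u$ are determined by $v$, so $y^j$ does not depend on $w$. Apply (F3) for $\Phi$ at $c$ and $i'$, to the vector formed by the last $r-c$ coordinates of $u^R$ and by $y^j$. This gives the bound $\theta$.

\textbf{Case 2:} $c$ and $i$ lie in the same block $j$.
Let $G$ be the set of $w$ with $(u^0,\ldots,u^{j-1})\in G_j$. It has measure at least $1-\eta$, and on it $\Phi^*_i(u)=\Phi_{i'}(u^R,u^j)$ by (S3). As $w$ varies, the first $c'$ coordinates of $(u^R,u^j)$ are uniformly distributed and the others are fixed. So (F3) for $\Phi$ at $c'$ and $i'$ gives the bound $\theta+\eta$.

\textbf{Case 3:} $c$ lies in block $l$ and $i$ lies in block $j>l$.
Let $G$ be the set of $w$ with $(u^0,\ldots,u^{l-1})\in G_l$, and let $\bar y$ be the value of $y^j$ at one fixed point of $G$. All the blocks after $l$ are determined by $v$. So (S4) gives $|y^j-\bar y|\leq\eta$ for all $w\in G$, and hence
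$$|\Phi^*_i(u)-\Phi_{i'}(u^R,\bar y)|\leq\Lambda\eta\qquad(w\in G).$$
Apply (F3) for $\Phi$ at $r$ and $i'$, to the vector $\bar y$. This gives the bound $\theta+\Lambda\eta+\eta$.

By \eqref{constants}, $\Phi^*$ is $(\theta+\eps)$-forgetful.

It remains to prove (b). Let $z=q(\Phi^*(u))$ and define $h:Y\to[-1,1]$ by $h(y)=g(q(\Phi(u^R,y)))$. Thus $g(z\langle j\rangle)=h(y^j)$. Let $B$ be the set of $y\in Y$ such that $\dist(\Phi_i(u^R,y),A)\leq\Lambda\zeta$ for some $i$ with $r\leq i<m$. By (F1) and Fubini's theorem,
$$\lambda(B)\leq d\cdot201\cdot\frac{2\Lambda\zeta}b\leq\frac\eps{24}.$$
If $y\notin B$ and $|y-y'|\leq\zeta$, then $h(y')=h(y)$. Consider
$$\bar h(y)=\sup_{y'\in Y}\Bigl(h(y')-\frac2\zeta|y-y'|\Bigr).$$
This function is $(2/\zeta)$-Lipschitz, it satisfies $h\leq\bar h\leq1$, and it equals $h$ outside $B$. By (S2) and \eqref{constants}, for every $j\leq N$,
$$\sum_{i<j}h(y^i)\leq j\int\bar h\,d\lambda+\frac{10\eta N}\zeta\leq j\int h\,d\lambda+\frac{\eps N}{6}.$$
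The same argument applies to $-h$. So the numbers $\Delta_j=\sum_{i<j}h(y^i)-j\int h\,d\lambda$ satisfy $|\Delta_j|\leq\eps N/6$. The left side of (b) equals $\frac2N|2\Delta_{N/2}-\Delta_N|$, which is at most $\eps$.
\end{proof}

Iterating the lemma produces the type and the finite sets from which $K$ is built. In the next statement, vectors of length $m_k$ are split using $r=r_k$, $d=m_{k-1}-r_k$ and $N=n_k$.

\begin{prop}\label{finite}
There are a type $\tau=(m_k,n_k,r_k)_k$, with every $n_k$ even, and sets $Z_k\subset A^{m_k}$ with the following properties.
\begin{enumerate}
\item If $k\geq1$, $z\in Z_k$ and $j<n_k$, then $z\langle j\rangle\in Z_{k-1}$.
\item If $k\geq1$, $z\in Z_k$ and $g:A^{m_{k-1}}\to[-1,1]$, then
$$\Bigl|\frac2{n_k}\sum_{j<n_k/2}g(z\langle j\rangle)-\frac2{n_k}\sum_{n_k/2\leq j<n_k}g(z\langle j\rangle)\Bigr|\leq2^{-k}.$$
\item For all $k$ and $c\leq m_k$ there is a probability measure $\nu_{k,c}$ on $Z_k$ under which the $i$-th coordinate has variance at least $1/20$ if $i<c$, and at most $1/100$ if $c\leq i<m_k$.
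\end{enumerate}
These properties persist in every forcing extension.
\end{prop}

\begin{proof}
Let $r_k$ be the exponent of $2$ in $k$, let $m_0=1$, and let $\Phi^0$ be the identity on $I$. Suppose $m_{k-1}\geq k$ and $\Phi^{k-1}$ are defined. Then $r_k<m_{k-1}$. Apply Lemma~\ref{amalgam} with $r=r_k$ and $\eps=2^{-k}/200$ to get an even $n_k>k$ and a map $\Phi^k$ on $I^{m_k}$, where $m_k=r_k+n_k(m_{k-1}-r_k)>m_{k-1}$.
This defines a type, and every $\Phi^k$ is $\frac1{200}$-forgetful. The sets $Z_k=Z(\Phi^k)$ satisfy (1) and (2).

Let $\nu_{k,c}$ be the distribution of $z=q(\Phi^k(w,0))$, where $w$ is uniformly distributed in $I^c$. Rounding moves each coordinate by at most $1/200$. If $i\geq c$, then (F3) gives $a\in I$ with $\EE|z_i-a|\leq1/100$, so $\Var z_i\leq\EE(z_i-a)^2\leq1/100$.
If $i<c$, then (F1) and (F2) give $\EE|z_i-w_i|\leq1/100$.
Now $\Var\xi=\frac12\EE(\xi-\xi')^2$, where $\xi'$ is an independent copy of $\xi$. It follows that $|\Var\xi-\Var\chi|\leq2\,\EE|\xi-\chi|$ for random variables with values in $I$. Hence $\Var z_i\geq\frac1{12}-\frac1{50}>\frac1{20}$.

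Finally, for fixed $k$ each of (1)--(3) is a first-order statement about the ordered field of reals with rational parameters. Such statements are absolute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau$ and $(Z_k)$ be as in Proposition~\ref{finite}, and let $\calF$ be a fully capturing construction scheme of type $\tau$.
For $x\in A^{\omega_1}$ and a finite set $F\subset\omega_1$, let $x[F]\in A^{|F|}$ list the values of $x$ on $F$ in the order of $F$. For $F\in\calF_k$ let
$$L_F=\{x\in A^{\omega_1}:x[F]\in Z_k\},\qquad\text{and put}\qquad K=\bigcap_{F\in\calF}L_F.$$
The sets $L_F$ are clopen, so $K$ is compact and zero-dimensional, of weight at most $\aleph_1$.
If $(F_j)_{j<n_k}$ is the canonical decomposition of $F$, then
\begin{equation}\label{pieces}
x[F]\langle j\rangle=x[F_j].
\end{equation}
So $L_F\subset L_{F_j}$ by Proposition~\ref{finite}(1). By Lemma~\ref{inside} and induction, $L_F\subset L_E$ whenever $E\subset F$ are in $\calF$.

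\begin{claim}\label{free}
$P(K)$ has uncountable tightness.
\end{claim}

\begin{proof}
For $\alpha<\omega_1$ let $V_\alpha(\nu)$ be the variance of the coordinate $x(\alpha)$ under $\nu$. This is a continuous function on $P(A^{\omega_1})$.

For $\beta<\omega_1$ and $F\in\calF_k$, let $\mu_{\beta,F}$ be the measure on $A^{\omega_1}$ under which $x[F]$ has distribution $\nu_{k,|F\cap\beta|}$ and $x$ vanishes outside $F$. Fix an ultrafilter on $\calF$ that contains $\{F\in\calF:E\subset F\}$ for every finite $E\subset\omega_1$. Let $\mu_\beta$ be the limit of the $\mu_{\beta,F}$ along this ultrafilter.

If $E\subset F$ are in $\calF$, then $\mu_{\beta,F}(L_E)=1$. Hence $\mu_\beta(L_E)=1$ for all $E\in\calF$, and $\mu_\beta(K)=1$ by regularity. So we may regard $\mu_\beta$ as an element of $P(K)$. By Proposition~\ref{finite}(3),
\begin{equation}\label{variance}
V_\alpha(\mu_\beta)\geq\frac1{20}\quad\text{if }\alpha<\beta,\qquad V_\alpha(\mu_\beta)\leq\frac1{100}\quad\text{if }\alpha\geq\beta.
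\end{equation}
By compactness there is $\mu\in P(K)$ in the closure of $\{\mu_\beta:\beta>\alpha\}$ for every $\alpha$. Then $V_\alpha(\mu)\geq1/20$ for all $\alpha$. So $\mu$ is not in the closure of $\{\mu_\beta:\beta\leq\alpha\}$ for any $\alpha<\omega_1$.
\end{proof}

In particular $K$ is not metrizable, and its weight is $\aleph_1$.

\begin{claim}
$C(K)$ has property \textup{(C)}.
\end{claim}

\begin{proof}
Suppose not, and take $\eps$ and $(g_\alpha)_{\alpha<\omega_1}$ from Lemma~\ref{pol}. For each $\alpha$ choose a finite set $s_\alpha\subset\omega_1$ containing $\alpha$, and a rational-valued function $f_\alpha$ on $A^{|s_\alpha|}$, such that
$$|g_\alpha(x)-f_\alpha(x[s_\alpha])|\leq\eps/4\qquad\text{for all }x\in K.$$
There is an uncountable $W\subset\omega_1$ such that $(s_\alpha)_{\alpha\in W}$ is an increasing $\Delta$-system and all the $f_\alpha$ with $\alpha\in W$ are the same function $f$. Let $M=\max|f|$.

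By full capturing there are $k\geq1$ with $M2^{-k}<\eps/2$, a set $F\in\calF_k$, and $\alpha_0<\ldots<\alpha_{n_k-1}$ in $W$ such that $s_{\alpha_0}\subset F_0$ and $\varphi_j(s_{\alpha_0})=s_{\alpha_j}$ for all $j<n_k$. Thus $s_{\alpha_j}$ occupies the same positions in $F_j$ for every $j$. So there is a single function $g:A^{m_{k-1}}\to[-M,M]$ with
$$f(x[s_{\alpha_j}])=g(x[F_j])\qquad\text{for all }x\in K\text{ and }j<n_k.$$
Every $x\in K$ has $x[F]\in Z_k$. By \eqref{pieces} and Proposition~\ref{finite}(2),
$$\Bigl\|\frac2{n_k}\sum_{j<n_k/2}g_{\alpha_j}-\frac2{n_k}\sum_{n_k/2\leq j<n_k}g_{\alpha_j}\Bigr\|_\infty\leq M2^{-k}+\frac\eps2<\eps.$$
This contradicts the conclusion of Lemma~\ref{pol} for $\beta=\alpha_{n_k/2}$.
\end{proof}

The last assertion of the theorem follows from Theorem~\ref{exist}, since $\tau$ and $(Z_k)$ keep their properties in the Cohen extension.
\end{proof}

\section{Pol's Question and the $m$-Knaster Hierarchy}\label{hierarchy}

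The axioms considered here become weaker from left to right:
$$\MA\Rightarrow\MA(\Kn_2)\Rightarrow\MA(\Kn_3)\Rightarrow\cdots\Rightarrow\MA(\text{precaliber }\aleph_1).$$
The first of them gives a positive answer to Pol's question for $C(K)$ by \cite{FPR}. We show that all of them do, except the last.

\begin{theoB}
For every $m\geq2$, $\MA(\Kn_m)$ implies that $P(K)$ has countable tightness whenever $C(K)$ has property \textup{(C)}.
This statement is independent of $\MA($precaliber $\aleph_1)$.
\end{theoB}

The first lemma comes from \cite{FPR}. We give its short proof.

\begin{lemma}\label{separable}
Suppose $C(K)$ has property \textup{(C)} and $\mu\in P(K)$ is separable. If $\mu$ is in the closure of $Z\subset P(K)$, then it is in the closure of a countable subset of $Z$.
\end{lemma}

\begin{proof}
Let $D\subset C(K)$ be countable and dense in $L_1(\mu)$. Let $Z'$ be the set of those $\nu$ that agree with $\mu$ on $D$ and lie in the closure of a countable subset of $Z$. It is enough to find a countable $Z_0\subset Z'$ with $\mu$ in its closure.

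Given $g\in C(K)$, take a sequence in $Z$ that converges to $\mu$ at each element of $D\cup\{g\}$. Any cluster point $\nu$ of this sequence belongs to $Z'$ and has $\nu(g)=\mu(g)$. So the closed convex sets $\{g:\nu(g)-\mu(g)\geq1\}$, for $\nu\in Z'$, have empty intersection. By property (C), the same is true when $\nu$ ranges over some countable $Z_0\subset Z'$. By scaling, $\inf_{\nu\in Z_0}\nu(g)\leq\mu(g)$ for every $g\in C(K)$.

Let $g_1,\ldots,g_n\in C(K)$ and $\eps>0$. Choose $d_i\in D$ so that $g=\sum_i|g_i-d_i|$ has $\mu(g)<\eps$, and then $\nu\in Z_0$ with $\nu(g)<\eps$. As $\nu(d_i)=\mu(d_i)$, we get $|\nu(g_i)-\mu(g_i)|<2\eps$ for all $i$.
\end{proof}

Under $\MA$ the conclusion of the next lemma is due to Argyros~\cite{Arg}, and Fremlin~\cite{Fre} strengthened it. What we need is that a $\Kn_m$ forcing suffices.

\begin{lemma}\label{ellone}
Assume $\MA(\Kn_m)$ for some $m\geq2$. If $K$ carries a nonseparable Radon probability measure, then $C(K)$ contains an isomorphic copy of $\ell_1(\omega_1)$.
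\end{lemma}

\begin{proof}
By Maharam's theorem~\cite{Mah} there is $\mu\in P(K)$ whose measure algebra is that of $\{-1,1\}^\kappa$ for some $\kappa\geq\omega_1$. We identify the two $L_1$ spaces and write $\pi_\alpha$ for the coordinate functions. For $\alpha<\omega_1$ choose $g_\alpha\in C(K)$ with $\|g_\alpha\|_\infty\leq1$ such that $h_\alpha=|g_\alpha-\pi_\alpha|$ has $\|h_\alpha\|_1<1/8$.
For a finite $p\subset\kappa$ and $\sigma\in\{-1,1\}^p$, let $\EE_\sigma$ be the expectation conditioned on the event that $\pi_\alpha=\sigma(\alpha)$ for all $\alpha\in p$. Note that $|\EE_\sigma h|\leq2^{|p|}\|h\|_1$.

Let $\PP$ consist of the finite sets $p\subset\omega_1$ such that $\EE_\sigma h_\alpha<1/2$ for all $\alpha\in p$ and $\sigma\in\{-1,1\}^p$, ordered by reverse inclusion. Every singleton is a condition. By averaging, a subset of a condition is a condition.

We check that $\PP$ is $\Kn_m$. Let $(p_\xi)_{\xi<\omega_1}$ be conditions. We may assume that they have a common size $n$, and that for a common $\delta>0$ all the expectations in their definition are at most $1/2-\delta$. Choose a finite $s_\xi$ with $p_\xi\subset s_\xi\subset\kappa$, and for $\alpha\in p_\xi$ a function $h_{\xi,\alpha}$ depending only on the coordinates in $s_\xi$, so that
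$$\|h_\alpha-h_{\xi,\alpha}\|_1<\delta\,2^{-mn-1}.$$
After refining, the $s_\xi$ form a $\Delta$-system with root $s$, and $p_\xi\cap s$ does not depend on $\xi$.

Let $p$ be the union of $m$ of the remaining conditions, let $p_\xi$ be one of these, and let $\alpha\in p_\xi$ and $\sigma\in\{-1,1\}^p$. Since $p\cap s_\xi=p_\xi$, we have $\EE_\sigma h_{\xi,\alpha}=\EE_{\sigma\restriction p_\xi}h_{\xi,\alpha}$. As $|p|\leq mn$, it follows that
$$\EE_\sigma h_\alpha<\EE_{\sigma\restriction p_\xi}h_\alpha+\delta\leq1/2.$$
So $p\in\PP$, as required.

Since $\PP$ is ccc and contains all singletons, there is a condition below which $\{p:p\not\subset\gamma\}$ is dense for every $\gamma<\omega_1$. By $\MA(\Kn_m)$ there is an uncountable $W\subset\omega_1$ all of whose finite subsets are conditions. Given a finite $p\subset W$ and reals $(a_\alpha)_{\alpha\in p}$, choose $\sigma\in\{-1,1\}^p$ with $\sigma(\alpha)a_\alpha=|a_\alpha|$. Then
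$$\Bigl\|\sum_{\alpha\in p}a_\alpha g_\alpha\Bigr\|_\infty\geq\EE_\sigma\sum_{\alpha\in p}a_\alpha g_\alpha\geq\frac12\sum_{\alpha\in p}|a_\alpha|.$$
Hence $(g_\alpha)_{\alpha\in W}$ is equivalent to the basis of $\ell_1(\omega_1)$.
\end{proof}

For the independence we use the preservation argument of \cite[Section 2]{KL}, in its version for full capturing.

\begin{lemma}\label{preserve}
A fully capturing construction scheme remains fully capturing after forcing with a poset of precaliber $\aleph_1$.
\end{lemma}

\begin{proof}
Fix $k^*<\omega$, and let $p$ force that $(\dot s_\alpha)_{\alpha<\omega_1}$ is an increasing $\Delta$-system with root $s$. Choose $p_\alpha\leq p$ forcing $\dot s_\alpha=s_\alpha$, and an uncountable $W$ such that any finitely many $p_\alpha$ with $\alpha\in W$ have a common extension. Then $(s_\alpha)_{\alpha\in W}$ is an increasing $\Delta$-system with root $s$ in the ground model. Apply full capturing to it, obtaining $k>k^*$, $F\in\calF_k$ and $\alpha_0<\ldots<\alpha_{n_k-1}$ in $W$. A common extension of the $p_{\alpha_j}$ forces that these objects work for $(\dot s_\alpha)_{\alpha<\omega_1}$.
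\end{proof}

\begin{proof}[Proof of Theorem~\ref{knaster}]
Assume $\MA(\Kn_m)$, and let $C(K)$ have property (C). This property passes to closed subspaces. The space $\ell_1(\omega_1)$ fails it, as the closed convex hulls of the tails of its basis show. By Lemma~\ref{ellone} every $\mu\in P(K)$ is separable, and by Lemma~\ref{separable} the space $P(K)$ has countable tightness.

In particular the statement is consistent with $\MA($precaliber $\aleph_1)$. To see that its negation is consistent too, take $\tau$ from Proposition~\ref{finite} and add $\aleph_1$ Cohen reals to get a fully capturing scheme $\calF$ of type $\tau$. Then force $\MA($precaliber $\aleph_1)$ by the usual finite support iteration, which has precaliber $\aleph_1$. By Lemma~\ref{preserve}, $\calF$ is fully capturing in the final model. So the proof of Theorem~\ref{main} can be carried out there.
\end{proof}

\section{Squares and Nonseparable Measures}\label{extra}

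Koszmider and Silber~\cite{KS} showed under $\diamondsuit$ that $C(K)$ can have property (C) while $K$ carries a nonseparable measure and $C(K\times K)$ fails property (C). This answered another question of Pol. Our space has the same features, so they are compatible with an arbitrarily large continuum and with $\MA($precaliber $\aleph_1)$.

\begin{prop}
Let $K$ be the space constructed in the proof of Theorem~\ref{main}. Then $K$ carries a nonseparable measure, $C(K\times K)$ fails property \textup{(C)}, and $C(K)$ is not weakly Lindel\"of.
\end{prop}

\begin{proof}
Let $\mu_\beta$ and $\mu$ be as in the proof of Claim~\ref{free}. By Lemma~\ref{separable}, $\mu$ is not separable.

The second assertion follows from \cite{PS}, but it can also be seen directly. For $\beta<\omega_1$ consider the closed convex set
$$C_\beta=\Bigl\{g\in C(K\times K):(\mu_\beta\otimes\mu_\beta)(g)\leq\frac1{100}\text{ and }(\mu\otimes\mu)(g)\geq\frac1{20}\Bigr\}.$$
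The function $g_\alpha(x,x')=\frac12(x(\alpha)-x'(\alpha))^2$ satisfies $(\nu\otimes\nu)(g_\alpha)=V_\alpha(\nu)$ for every $\nu\in P(K)$. By \eqref{variance}, it belongs to $C_\beta$ for all $\beta\leq\alpha$. So countably many of the $C_\beta$ always have a common point. The whole family has none, because $\nu\mapsto\nu\otimes\nu$ is continuous and $\mu$ is in the closure of $\{\mu_\beta:\beta<\omega_1\}$.

The third assertion follows from Claim~\ref{free} and the theorem of \cite{FPR} on zero-dimensional spaces quoted in the introduction.
\end{proof}

Since $P(K)$ is a subspace of the dual ball of $C(K)$, Theorem~\ref{main} and the PFA theorem of \cite{MCP} also settle the general form of Pol's question.

\begin{coro}
If PFA is consistent, then ZFC does not decide whether every Banach space with property \textup{(C)} has a dual ball of countable tightness in the weak$^*$ topology.
\end{coro}

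Our construction needs all $n_k$ pieces of a canonical decomposition to be captured, with $n_k$ much larger than $m_{k-1}$. We do not know whether CH alone yields a space as in Theorem~\ref{main}. We also leave open whether the first part of Theorem~\ref{knaster} extends from $C(K)$ to arbitrary Banach spaces.

\begin{thebibliography}{99}

\bibitem{Arg}
S. Argyros, \emph{On nonseparable Banach spaces}, Trans. Amer. Math. Soc. \textbf{270} (1982), 193--216.

\bibitem{Cor}
H. H. Corson, \emph{The weak topology of a Banach space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 1--15.

\bibitem{CGT}
J. A. Cruz Chapital, O. Guzm\'an and S. Todor\v{c}evi\'{c}, \emph{Construction schemes: transferring structures from $\omega$ to $\omega_1$}, preprint.

\bibitem{FPR}
R. Frankiewicz, G. Plebanek and C. Ryll-Nardzewski, \emph{Between the Lindel\"of property and countable tightness}, Proc. Amer. Math. Soc. \textbf{129} (2001), 97--103.

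\bibitem{Fre}
D. H. Fremlin, \emph{On compact spaces carrying Radon measures of uncountable Maharam type}, Fund. Math. \textbf{154} (1997), 295--304.

\bibitem{Hay}
R. Haydon, \emph{On dual $L^1$-spaces and injective bidual Banach spaces}, Israel J. Math. \textbf{31} (1978), 142--152.

\bibitem{KL}
D. Kalajdzievski and F. Lopez, \emph{Forcing and construction schemes}, arXiv:1711.11148.

\bibitem{KS}
P. Koszmider and Z. Silber, \emph{Countably tight dual ball with a nonseparable measure}, preprint.

\bibitem{Kunen}
K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{KunL}
K. Kunen, \emph{A compact L-space under CH}, Topology Appl. \textbf{12} (1981), 283--287.

\bibitem{Mah}
D. Maharam, \emph{On homogeneous measure algebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{28} (1942), 108--111.

\bibitem{MCP}
G. Mart\'inez-Cervantes and A. Poveda, \emph{On the property (C) of Corson and other sequential properties of Banach spaces}, J. Math. Anal. Appl. \textbf{527} (2023).

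\bibitem{PS}
G. Plebanek and D. Sobota, \emph{Countable tightness in the spaces of regular probability measures}, Fund. Math. \textbf{229} (2015), 159--169.

\bibitem{Pol80}
R. Pol, \emph{On a question of H. H. Corson and some related problems}, Fund. Math. \textbf{109} (1980), 143--154.

\bibitem{Pol82}
R. Pol, \emph{Note on the spaces $P(S)$ of regular probability measures whose topology is determined by countable subsets}, Pacific J. Math. \textbf{100} (1982), 185--201.

\bibitem{todor}
S. Todor\v{c}evi\'{c}, \emph{A construction scheme for non-separable structures}, Adv. Math. \textbf{313} (2017), 564--589.

\end{thebibliography}
\end{document}
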